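\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\EtN}{\widetilde{E}[\not\supseteq N]}
\newcommand{\infl}{\mathrm{inf}\,}
\DeclareMathOperator*{\colim}{colim}

\title{An elementary proof of the fixed point equivalence for module spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenlees and Shipley proved that if a ring $G$-spectrum $R$ is concentrated
over a normal subgroup $N$, then passage to fixed points is a Quillen
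equivalence from $R$-modules to $R^N$-modules. We derive this from two
explicit homotopies, using neither duality nor the corresponding theorem for
spectra. The proof works in every universe.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $N$ be a closed normal subgroup of a compact Lie group $G$. If a $G$-space
has contractible fixed sets for all subgroups not containing $N$, its weak
homotopy type is determined by its $N$-fixed set. The main theorem of
Greenlees and Shipley \cite[Theorem 7.1]{GS} is the counterpart of this for
modules over a ring spectrum. The proofs we know of pass through a substantial
piece of equivariant stable homotopy theory. Our aim is to show that the
theorem can be read off from the spaces that make up a module.

\subsection{Context}
For a ring $G$-spectrum $R$ there is a Quillen adjunction
\begin{equation}\label{eq:adj}
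L:\ \mbox{$R^N$-mod-$G/N$-spectra}\ \rightleftarrows\
\mbox{$R$-mod-$G$-spectra}\ :\Psi^N ,
\end{equation}
with $\Psi^NM=M^N$ and $LY=R\sm_{\infl R^N}\infl Y$. The theorem says that it
is a Quillen equivalence when $R$ is concentrated over $N$, and that two other
models of modules over $N$ then agree with these. The full statement is
Theorem \ref{thm:main}.

For a based $G/N$-space $X$, the unit of \eqref{eq:adj} at the free module
$R^N\sm X$ is an isomorphism $R^N\sm X\cong(R\sm X)^N$. The difficulty is that
$R\sm X$ need not be fibrant, so one must show that fibrant replacement does
not change the homotopy type of its fixed points.

\subsection{The argument}
Everything comes from the action of the zeroth space $R(0)$ on the spaces
$Z=M(V)$ of a module $M$.

If $K\not\supseteq N$, there is a path from the unit $1$ to the base point in
$R(0)^K$. Multiplication by this path contracts $Z$, so $\Psi^N$ loses no
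homotopy groups (Subsection \ref{subsec:contract}).

If $U$ is a representation with $U^N=0$, the unit therefore extends to a
$G$-map $b:S^U\lra R(0)$, and the formula
$$ b(u\cos t)\cdot f(u\sin t) $$
shows that $\Omega^UZ\simeq Z$ (Subsection \ref{subsec:loops}). Thus
$\Omega^U$ commutes with $(\cdot)\sm X$ up to homotopy, and this disposes of
the difficulty (Subsection \ref{subsec:free}). A formal argument with
generators finishes the proof (Section \ref{sec:main}).

\subsection{Relationship to other proofs}
The corresponding theorem for spectra is due to Lewis and May
\cite[II.9]{LMS}. The proof in \cite{GS} draws on that theory and on the
Cellularization Principle \cite{GScell}.

The shortest other route we know treats the free modules by the projection
formula for dualizable objects \cite{BDS}, and ends with a generator or
monadicity argument. See Mathew, Naumann and Noel
\cite[Proposition 5.29 and Theorem 6.11]{MNN}, and
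\cite[Proposition 3.15]{Heard} and \cite[Section 6]{Fuhrmann} for related
statements in that language. This route needs the derived monoidal structure
and, as its geometric input, equivariant Atiyah duality for orbits. Our last
step is the same standard generator argument, but we replace those ingredients
by the homotopy displayed above. Duality is not being used in disguise: the
proof applies to incomplete universes, where duality fails
(Example \ref{eg:incomplete}).

Several ideas are borrowed. Obstruction theory on cells whose isotropy does
not contain $N$ is the basis of \cite[II.9]{LMS}. The map $b$ is an inverse to
the Euler class of $U$, and the link between inverting Euler classes and fixed
points goes back to tom Dieck \cite{tD}. The rotation is the familiar homotopy
between the two inclusions of $U$ in $U\oplus U$. The induction in Corollary
\ref{cor:vanish} is the usual one for the geometric fixed point Whitehead
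theorem, as in \cite[Section 3.3]{Schwede}. Our contribution is to carry these
out directly on the spaces of a module, where the ring supplies the
homotopies.

\section{Preliminaries}

\subsection{Spectra and modules}
Subgroups are closed, and spaces are compactly generated and weak Hausdorff.
Fix a $G$-universe $\cU$; the case treated in \cite{GS} is that of a complete
universe. We use orthogonal $G$-spectra indexed on $\cU$ and orthogonal
$G/N$-spectra indexed on $\cU^N$, as in \cite{MM}. A weak equivalence is a map
inducing isomorphisms on all the groups
\begin{equation}\label{eq:pi}
\pi^H_k(M)=\colim_{V\subset\cU}\ \pi_k\bigl((\Omega^VM(V))^H\bigr).
\end{equation}
Here $V$ runs over finite dimensional subrepresentations, and for $k<0$ one
takes $\pi_0$ and omits $|k|$ trivial loop coordinates. A \emph{level
equivalence} is a map which is a weak $G$-equivalence of spaces for each $V$.
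Level equivalences are weak equivalences.

We use the following foundational facts, for both $G$ and $G/N$.
\begin{enumerate}
\item[(F1)] Ring spectra, and modules over a ring spectrum, form model
categories with the weak equivalences and fibrations of the underlying
spectra. An object $M$ is fibrant exactly when all the adjoint structure maps
$M(V)\lra\Omega^UM(V\oplus U)$ are weak $G$-equivalences. A weak equivalence
of rings induces a Quillen equivalence of module categories
\cite[III.4 and III.7.6]{MM}.
\item[(F2)] Smashing with a based $G$-CW complex preserves weak equivalences
\cite[III.3.11]{MM}.
\item[(F3)] The homotopy category of modules over a ring $A$ is triangulated.
The functor $\pi^H_*$ preserves sums and is represented by the cofibrant
module $A\sm G/H_+$. Hence these modules generate: a full triangulated
subcategory which contains them and is closed under sums is the whole category
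\cite[2.2.1]{SS}.
\item[(F4)] The unit sphere of a representation is a finite $G$-CW complex
\cite{Illman}.
\end{enumerate}

\subsection{Fixed points}
The $G/N$-spectrum $M^N$ is defined by $M^N(W)=M(W)^N$ for representations $W$
of $G/N$. This functor is lax monoidal and is right Quillen, with left adjoint
inflation \cite[V.3]{MM}, which gives the adjunction \eqref{eq:adj}. For
$H\supseteq N$, restricting the colimit \eqref{eq:pi} to $V\subset\cU^N$ gives
a natural map
$$ c_M:\pi_*^{H/N}(M^N)\lra\pi^H_*(M). $$
If $M$ is fibrant, all the maps in the colimit are isomorphisms, so $c_M$ is
an isomorphism.

Fixed points of spaces commute with smash products. If $X$ is a based
$G/N$-space, then $L(R^N\sm X)=R\sm X$, since both represent the based
$G/N$-maps $X\lra M(0)^N$. The unit at $R^N\sm X$ is the canonical isomorphism
$R^N\sm X\cong(R\sm X)^N$.

\emph{From now on $R$ is a fibrant ring $G$-spectrum}, so that $R^N$ has the
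intended homotopy type. Remark \ref{rem:fibrant} explains why this loses no
generality.

\subsection{Geometric isotropy}
For a family $\cF$ of subgroups, $\Et\cF$ is the mapping cone of
$E\cF_+\lra S^0$. In particular $(\Et\cF)^K=S^0$ for $K\notin\cF$. We write
$\EtN$ when $\cF$ consists of the subgroups not containing $N$, and $\cP_K$
for the family of proper subgroups of $K$.

All we need about geometric fixed points is their definition as the derived
$K$-fixed points of $M\sm\Et\cP_K$, so that
$$ \pi_*(\Phi^KM)=\pi^K_*(M\sm\Et\cP_K). $$
We say that $M$ is \emph{concentrated over $N$} if these groups vanish for all
$K\not\supseteq N$.

\section{The spaces of a module}

The action of $R$ on a module $M$ includes $G$-maps $R(0)\sm M(V)\lra M(V)$,
which we write as $r\sm z\mapsto r\cdot z$. The unit $1\in R(0)^G$ acts as the
identity and the base point acts as the constant map. The modules in this
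section need not be fibrant or cofibrant.

\subsection{Contractions}\label{subsec:contract}

\begin{lemma}\label{lem:contract}
Let $M$ be an $R$-module.
\begin{enumerate}
\item[(i)] If $\pi^K_0(R)=0$, then each $M(V)$ is $K$-equivariantly
contractible as a based space.
\item[(ii)] If $\cF$ is a family of subgroups of $J\subseteq G$ and
$\pi_0^K(R)=0$ for all $K\in\cF$, then $M\lra M\sm\Et\cF$ is a level
equivalence of $J$-spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $R$ is fibrant, $\pi_0(R(0)^K)=\pi^K_0(R)=0$. Choose a path $\gamma$
in $R(0)^K$ from $1$ to the base point. Then $(t,z)\mapsto\gamma(t)\cdot z$ is
a contraction.

(ii) The map $M(V)^K\lra M(V)^K\sm(\Et\cF)^K$ is a homeomorphism if
$K\notin\cF$. If $K\in\cF$, both sides are contractible by (i).
\end{proof}

\begin{cor}\label{cor:vanish}
Suppose $R$ is concentrated over $N$, and let $K\not\supseteq N$. Then
$\pi^K_0(R)=0$. Consequently, for every $R$-module $M$, the spaces $M(V)$ are
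$K$-contractible and $\pi^K_*(M)=0$.
\end{cor}

\begin{proof}
Closed subgroups satisfy the descending chain condition, so we may assume the
result for the proper subgroups of $K$, none of which contains $N$. Lemma
\ref{lem:contract}(ii) then gives $\pi_0^K(R)\cong\pi_0^K(R\sm\Et\cP_K)=0$.
The rest follows from Lemma \ref{lem:contract}(i).
\end{proof}

\subsection{Loop spaces}\label{subsec:loops}

\begin{lemma}\label{lem:loops}
Suppose $R$ is concentrated over $N$, and let $U$ be a representation with
$U^N=0$. For any space $Z=M(V)$ of any $R$-module, the evaluation map
$$ e:\Omega^UZ\lra Z,\qquad e(f)=f(0), $$
is a $G$-homotopy equivalence.
\end{lemma}

\begin{proof}
The sphere $S^U$ is the unreduced suspension of the unit sphere of $U$, which
has no $N$-fixed points. By (F4), it is obtained from $S^0=\{0,\infty\}$ by
attaching cells $G/K\times D^n$ with $K\not\supseteq N$. For such $K$ the space
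$R(0)^K$ is contractible by Corollary \ref{cor:vanish}. Hence there is a based
$G$-map $b:S^U\lra R(0)$ with $b(0)=1$.

Define $s:Z\lra\Omega^UZ$ by $s(z)(u)=b(u)\cdot z$. Then $es$ is the identity,
and
$$ h_t(f)(u)=b(u\cos t)\cdot f(u\sin t),\qquad 0\leq t\leq\pi/2, $$
is a $G$-homotopy from $se$ to the identity. It is well defined and continuous
at $u=\infty$ because $u\mapsto(u\cos t,u\sin t)$ is a path of equivariant
linear isometries $U\lra U\oplus U$, and so gives a based $G$-homotopy of maps
$S^U\lra S^U\sm S^U$.
\end{proof}

\subsection{Free modules}\label{subsec:free}

\begin{prop}\label{prop:free}
Suppose $R$ is concentrated over $N$, and let $X$ be a based $G/N$-CW complex.
Then $c_{R\sm X}$ is an isomorphism for every $H\supseteq N$.
\end{prop}

\begin{proof}
For an $R$-module $M$, write $M[U]$ for the shifted spectrum
$V\mapsto M(V\oplus U)$. Each $V\subset\cU$ splits uniquely as $W\oplus U$
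with $W\subset\cU^N$ and $U^N=0$. Taking the colimit \eqref{eq:pi} first over
$W$ and then over $U$ gives
$$ \pi^H_*(M)=\colim_{U^N=0}\ \pi_*^{H/N}\bigl((\Omega^UM[U])^N\bigr), $$
and $c_M$ is the map from the term $U=0$. So $c_M$ is an isomorphism provided
that, for each such $U$, the adjoint structure map $\sigma$ in
$$ M^N\stackrel{\sigma}{\lra}(\Omega^UM[U])^N\stackrel{e}{\lra}M[U]^N $$
is a weak equivalence of $G/N$-spectra. By Lemma \ref{lem:loops}, $e$ is a
level equivalence for every $M$. Thus $\sigma$ is a weak equivalence if and
only if $a_M=e\sigma$ is one.

Since $R$ is fibrant, $\sigma$ is a level equivalence for $M=R$, and hence so
is $a_R$. The map $a_M$ is the restriction of the structure map
$M(W)\sm S^U\lra M(W\oplus U)$ to $0\in S^U$, taken on $N$-fixed points. As $N$
acts trivially on $X$, it follows that $a_{R\sm X}=a_R\sm X$. This is a weak
equivalence by (F2).
\end{proof}

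\section{The equivalence of models}\label{sec:main}

Greenlees and Shipley compare the two sides of \eqref{eq:adj} with two further
categories. In their notation, the categories in question are as follows.
\begin{itemize}
\item $\mathbb{C}_0$ is the category of $R$-module $G$-spectra.
\item $\mathbb{C}_1$ is its localization over $N$. This has the same
cofibrations, and $f$ is a weak equivalence in $\mathbb{C}_1$ when $f\sm\EtN$
is one in $\mathbb{C}_0$.
\item $\mathbb{C}_2$ is the category of $\Phi^NR$-module $G/N$-spectra. Here
$\Phi^NR=(R')^N$, where $R\lra R'$ is any ring map with fibrant target that
models $R\lra R\sm\EtN$.
\end{itemize}

\begin{thm}[Greenlees--Shipley {\cite[Theorem 7.1]{GS}}]\label{thm:main}
Let $R$ be concentrated over $N$. Then \eqref{eq:adj} is a Quillen
equivalence, and
$$ \mathbb{C}_1=\mathbb{C}_0\ \simeq\ \mbox{\rm $R^N$-mod-$G/N$-spectra}\
\simeq\ \mathbb{C}_2 , $$
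the last Quillen equivalence being induced by the ring map $R^N\lra\Phi^NR$.
\end{thm}

\begin{proof}
Write $\mathbf{L}$ and $\mathbf{\Psi}$ for the derived functors of
\eqref{eq:adj}, an adjoint pair of exact functors. For $H\supseteq N$ we have
$\pi_*^{H/N}(\mathbf{\Psi}M)\cong\pi_*^H(M)$, and all other homotopy groups of
$M$ vanish by Corollary \ref{cor:vanish}. Hence $\mathbf{\Psi}$ preserves sums
and reflects isomorphisms.

Take $X=G/J_+$ with $J\supseteq N$. The derived unit at $R^N\sm X$ is the map
$$ R^N\sm X\cong(R\sm X)^N\lra M^N, $$
where $M$ is a fibrant replacement of $R\sm X$. On homotopy groups this is
$c_{R\sm X}$, so it is a weak equivalence by Proposition \ref{prop:free}. The
modules at which the derived unit is invertible form a triangulated
subcategory closed under sums, so by (F3) it is always invertible. By a
triangle identity, $\mathbf{\Psi}$ takes the derived counit to an isomorphism,
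so the derived counit is invertible too. Thus \eqref{eq:adj} is a Quillen
equivalence.

Finally, Lemma \ref{lem:contract}(ii) and Corollary \ref{cor:vanish} show that
$M\lra M\sm\EtN$ is a weak equivalence for every $R$-module $M$. Therefore
$\mathbb{C}_0$ and $\mathbb{C}_1$ have the same weak equivalences, and so are
the same model category. The case $M=R$ shows that $R\lra R'$ is a weak
equivalence of fibrant rings. Hence $R^N\lra\Phi^NR$ is a weak equivalence,
and (F1) gives the remaining Quillen equivalence.
\end{proof}

\begin{remark}\label{rem:fibrant}
Suppose $R$ is concentrated over $N$ but not fibrant, and let $R\lra R_f$ be a
fibrant replacement of rings. The derived unit at $R^N$ is the map
$R^N\lra R_f^N$. So \eqref{eq:adj} can be a Quillen equivalence only if this
map is a weak equivalence, that is, only if $R^N$ has the homotopy type of the
Lewis--May fixed points.

When it does, for instance when $R$ is a commutative ring which is fibrant in
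the positive model structure, the theorem for $R$ follows from the theorem for
$R_f$. Indeed, the restrictions of scalars along $R\lra R_f$ and
$R^N\lra R_f^N$ are Quillen equivalences by (F1), and they commute with
$\Psi^N$. Every $R$-module is weakly equivalent to an $R_f$-module, so by (F2)
the last paragraph of the proof also carries over.
\end{remark}

\begin{example}\label{eg:incomplete}
Let $G$ be cyclic of order $4$ and let $N$ have order $2$. Let $\cU$ be the sum
of countably many copies of the trivial representation and of the faithful
two dimensional real representation. The orbit $G/N$ embeds in neither $\cU$
nor $\cU^N$, so by a theorem of Lewis \cite{Lewis} its suspension spectrum is
dualizable in neither stable category. The argument by duality is therefore
unavailable, but the proof of Theorem \ref{thm:main} applies unchanged.
\end{example}

\end{document}
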